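\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\title{$\mathbf{\Pi}^1_2$ dominating sets and inaccessible cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\axiom}[1]{\mathsf{#1}}
\newcommand{\ZF}{\axiom{ZF}}
\newcommand{\ZFC}{\axiom{ZFC}}
\newcommand{\DC}{\axiom{DC}}
\newcommand{\CH}{\axiom{CH}}
\newcommand{\MA}{\axiom{MA}}
\newcommand{\LU}{\axiom{LU}}
\newcommand{\RU}{\axiom{RU}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\DeclareMathOperator{\Col}{Col}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

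\begin{document}

\begin{abstract}
We show that if every dominating $\bP^1_2$ set contains the branches of a uniform tree, then $\omega_1$ is inaccessible in $L$. Thus the inaccessible cardinal in the Brendle--Hjorth--Spinas model of projective $u$-regularity cannot be removed, and $\bP^1_2$ is the first level at which it is needed. The same holds for the Laver tree dichotomy and for the existence of closed dominating subsets. In fact, we prove that these three properties are equivalent for every reasonable pointclass. We also determine the consistency strength of the Ramsey property together with Ramsey uniformization.
\end{abstract}

\maketitle

\section{Introduction}

We work in $\ZF+\DC$, and in $\ZFC$ whenever we force. By a \emph{pointclass} we mean a class $\Gamma$ of subsets of the spaces $(\omega^\omega)^n$ that contains the Borel sets and is closed under finite intersections and Borel preimages. The examples to keep in mind are $\bS^1_n$, $\bP^1_n$, the projective sets and the class of all sets. We write $\exists\Gamma$ for the pointclass of projections of sets in $\Gamma$.

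A set $A\subseteq\omega^\omega$ is \emph{dominating} if for every $f\in\omega^\omega$ there is $x\in A$ with $f\leq^* x$, that is, $f(k)\leq x(k)$ for almost all $k$. It is \emph{strongly dominating} if for every $f\in\omega^\omega$ there is $x\in A$ with $f(x(k))<x(k+1)$ for almost all $k$. There are three standard analogues of the perfect set property for these notions. The trees that they mention are recalled in Section~\ref{sec:trees}.

\begin{definition}\label{def:reg}
A set $A\subseteq\omega^\omega$ is called
\begin{enumerate}
\item \emph{$u$-regular} if it is not dominating or contains the branches of a uniform tree,
\item \emph{strongly $u$-regular} if it is not dominating or contains a closed dominating set,\footnote{In \cite{BL} this is phrased with the \emph{nice sets} of \cite{BHS}. Nice sets are closed and dominating, and by \cite{BHS} every analytic dominating set contains one, so the two definitions agree.}
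\item \emph{$\ell$-regular} if it is not strongly dominating or contains the branches of a Laver tree.
\end{enumerate}
\end{definition}

The basic theorem is due to Spinas \cite{Spinas} for (1), to Brendle, Hjorth and Spinas \cite{BHS} for (2), and to Goldstern, Repick\'y, Shelah and Spinas \cite{GRSS} for (3). For the passage from Borel to analytic sets in (3), see \cite[Section 3]{BL}.

\begin{thm}\label{thm:analytic}
Every analytic set is $u$-regular, strongly $u$-regular and $\ell$-regular.
\end{thm}

The next level is also well understood. Recall that a set is \emph{$K_\sigma$-regular} if it is $\leq^*$-bounded or contains the branches of a superperfect tree. Kechris \cite{Kechris} proved that analytic sets are $K_\sigma$-regular. For $\bS^1_2$ sets, $u$-regularity, $\ell$-regularity, $K_\sigma$-regularity and Laver measurability are all equivalent to the statement that $\omega^\omega\cap L[r]$ is bounded for every real $r$ (see \cite{Ihoda, BHS, BL}). In particular, they follow from $\MA+\neg\CH$ and have no large cardinal strength.

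At the other end, Brendle, Hjorth and Spinas \cite{BHS} showed that all projective sets are $u$-regular in Solovay's model \cite{Solovay}, which is built from an inaccessible cardinal. Schilhan \cite{Schilhan} has recently extended this kind of result to a large class of $\sigma$-ideals, among them the ideal of non-dominating sets.

This leaves the question of whether the inaccessible is necessary. Shelah \cite{Shelah} famously showed that it is for Lebesgue measurability and that it is not for the Baire property. For the properties in Definition~\ref{def:reg} we know of no earlier large cardinal lower bound, even under the assumption that all sets of reals have them. The following is our main result.

\begin{thm}\label{thm:main}
Suppose that all $\bP^1_2$ sets are $u$-regular, or that they are all strongly $u$-regular, or that they are all $\ell$-regular. Then $\omega_1^{L[r]}<\omega_1$ for every real $r$. In particular, $\omega_1$ is inaccessible in $L$.
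\end{thm}

This determines the consistency strength exactly.

\begin{thm}\label{thm:equicon}
Let $P$ be any of the three properties in Definition~\ref{def:reg}. The following theories are equiconsistent:
\begin{enumerate}
\item $\ZFC$ $+$ there is an inaccessible cardinal.
\item $\ZFC$ $+$ every $\bP^1_2$ set has $P$.
\item $\ZFC$ $+$ every projective set has $P$.
\item $\ZF+\DC$ $+$ every subset of $\omega^\omega$ has $P$.
\end{enumerate}
\end{thm}

By the results on $\bS^1_2$ sets above, the level $\bP^1_2$ is optimal. Real parameters are needed too, see Proposition~\ref{prop:lightface}.

Our proof rests on the fact that each of the three properties is a uniformization principle in disguise. Call $R\subseteq X\times\omega^\omega$ \emph{total} if for every $z\in X$ there is $y$ with $(z,y)\in R$.

\begin{definition}
\emph{Laver uniformization} for $\Gamma$, written $\LU(\Gamma)$, says that for every total $R\subseteq\omega^\omega\times\omega^\omega$ in $\Gamma$ there are a Laver tree $T$ and a continuous $F\colon[T]\to\omega^\omega$ with $(z,F(z))\in R$ for all $z\in[T]$.
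\end{definition}

\begin{thm}\label{thm:equiv}
For every pointclass $\Gamma$, the following are equivalent:
\begin{enumerate}
\item Every set in $\Gamma$ is strongly $u$-regular.
\item Every set in $\Gamma$ is $u$-regular.
\item Every strongly dominating set in $\Gamma$ contains the branches of a uniform tree.
\item Every set in $\Gamma$ is $\ell$-regular.
\item $\LU(\Gamma)$.
\end{enumerate}
If they hold for $\Gamma$, then they hold for $\exists\Gamma$, and every set in $\Gamma$ is $K_\sigma$-regular.
\end{thm}

The implication from (1) to (4) is due to Brendle and L\"owe \cite[Proposition 3.7]{BL}.

The second ingredient is a bound on continuous functions. If $L[r]$ computes $\omega_1$ correctly, then a continuous function on a Laver tree sends every sufficiently fast branch $z$ below a function in $L[r,z]$, regardless of where the continuous function is coded. The underlying idea, that a fast real iterated along a countable ordinal controls everything that is read from it continuously, comes from the study of forcings that add a dominating real. Brendle, Judah and Shelah \cite{BJS} used ranks to show that if $\omega_1=\omega_1^L$ and $d$ is a Hechler real, then no real of $V[d]$ is eventually different over $L[d]$. Brendle \cite{Brendle} showed that a Laver or a Mathias real collapses $\mathfrak d$ to $\omega_1$. What we need is a version that involves no genericity.

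Let us mention two further consequences. A set $A\subseteq[\omega]^\omega$ is \emph{Ramsey} if some cube $[a]^\omega$, with $a$ infinite, is contained in $A$ or disjoint from it. We write $\RU$ for \emph{Ramsey uniformization}, in the form that every total $R\subseteq[\omega]^\omega\times\omega^\omega$ is uniformized by a function on some cube. Schrittesser and T\"ornquist \cite{ST} showed that Ramsey uniformization and the Ramsey property for all sets together rule out infinite mad families.

\begin{thm}\label{thm:ramsey}
Assume $\RU$ and that all sets are Ramsey. Then every subset of $\omega^\omega$ has all three properties in Definition~\ref{def:reg}, and $\omega_1$ is inaccessible in $L$. The theory ``$\ZF+\DC+\RU$ $+$ all sets are Ramsey'' is equiconsistent with an inaccessible cardinal.
\end{thm}

The lower bound here is a close relative of the work of Halbeisen and Judah \cite{HJ} on Mathias absoluteness at the fourth projective level. It does not apply to the Ramsey property alone.

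M\"uller and Schlicht \cite{MS} proved, for ideals with a proper quotient forcing, that projective uniformization modulo the ideal is equivalent to projective measurability together with one-step absoluteness. For Laver forcing, Theorem~\ref{thm:equiv} lets us drop the measurability and match the levels exactly.

\begin{thm}\label{thm:abs}
$(\ZFC)$ Let $n\geq1$. Then every $\bS^1_{n+1}$ set is $\ell$-regular if and only if $\bS^1_{n+2}$ statements are absolute for Laver forcing.
\end{thm}

The case $n=1$ follows from \cite{BL} and Ikegami's work \cite{Ikegami}.

The paper is structured as follows. Section~\ref{sec:trees} fixes the notation for trees and collects some elementary facts. Theorem~\ref{thm:equiv} is proved in Section~\ref{sec:unif}, and the bound on continuous functions in Section~\ref{sec:bound}. In Section~\ref{sec:main} we deduce Theorems~\ref{thm:main}, \ref{thm:equicon} and~\ref{thm:ramsey}. Section~\ref{sec:abs} deals with absoluteness, and the last section lists two questions.

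\section{Dominating sets and trees}\label{sec:trees}

A \emph{tree} is a non-empty set $T\subseteq\omega^{<\omega}$ closed under initial segments, and $[T]$ is the set of its infinite branches. We call $s\in T$ \emph{splitting} if it has infinitely many immediate successors in $T$.

\begin{definition}
A tree $T$ is \emph{superperfect} if every node extends to a splitting node. It is \emph{uniform} if, in addition, for each splitting node $s$ all minimal splitting nodes properly extending $s$ have the same length. It is a \emph{Laver tree} if there is a node, the \emph{stem}, which is comparable with every node of $T$ and all of whose extensions in $T$, including itself, are splitting.
\end{definition}

Every Laver tree $T$ is uniform, and $[T]$ is dominating. We identify infinite subsets of $\omega$ with their increasing enumerations. If $s$ is finite and $a$ is an infinite set above $s$, then
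$$[s,a]=\{z\in[\omega]^\omega: s\subseteq z\subseteq s\cup a\}$$
is the set of branches of a Laver tree. In particular, so is every cube.

For $z\in\omega^\omega$, let $\hat z(n)=n+\max_{i\leq n}z(i)$. We write $z\lhd x$ if $\hat z(x(k))<x(k+1)$ for almost all $k$. Note that $z\lhd x$ implies that $x$ is eventually strictly increasing. Call $Z\subseteq\omega^\omega$ \emph{large} if $\{\hat z:z\in Z\}$ is dominating. Every dominating set is large.

\begin{lemma}\label{lem:basic}
Let $B\subseteq\omega^\omega$.
\begin{enumerate}
\item If $B$ is strongly dominating, then for every $z$ there is $x\in B$ with $z\lhd x$. Moreover, $B$ is dominating.
\item If $Z$ is large and for every $z\in Z$ there is $x\in B$ with $z\lhd x$, then $B$ is strongly dominating.
\item If $B$ is not strongly dominating, then $B\cap[T]=\emptyset$ for some Laver tree $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part of (1) is the definition, applied to $\hat z$. Given $f$, there is $x\in B$ with $x(k+1)>2x(k)+\hat f(x(k))$ for almost all $k$. Then $x$ grows at least exponentially, so for almost all $k$ we have $x(k)\geq k+1$ and hence $x(k+1)>f(k+1)$.

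For (2), given $f$, take $z\in Z$ with $f\leq^*\hat z$ and $x\in B$ with $z\lhd x$. As $x$ tends to infinity, $f(x(k))\leq\hat z(x(k))<x(k+1)$ for almost all $k$.

For (3), let $f$ witness that $B$ is not strongly dominating, and let $T$ consist of all $s$ with $f(s(k))<s(k+1)$ whenever $k+1<|s|$.
\end{proof}

Arithmetic operations on elements of $\omega^{\leq\omega}$ are always meant pointwise.

\begin{lemma}\label{lem:trees}
Let $T$ be a superperfect tree.
\begin{enumerate}
\item $T$ has two branches that are incomparable under $\leq^*$.
\item If $T$ is uniform, then $\{\lfloor x/2\rfloor:x\in[T]\}$ is large.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $s,t\in T$, extend $s$ to a splitting node $s'$, as long as we like, and extend $t$ to a node $t'$ longer than $s'$. There is $m>t'(|s'|)$ with $s'^\frown m\in T$. Repeating this infinitely often, with the roles of the two nodes alternating, produces the two branches.

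(2) Let $f$ be given. We may assume that it is non-decreasing. Start with any splitting node $s_0$. Given a splitting node $s_j$, let $u$ be the common length of the minimal splitting nodes properly extending it. Choose $m\geq2f(u)$ with $s_j{}^\frown m\in T$, and let $s_{j+1}$ be a minimal splitting node extending $s_j{}^\frown m$. Then $|s_{j+1}|=u$. Put $x=\bigcup_j s_j$ and $z=\lfloor x/2\rfloor$. If $|s_j|\leq n<|s_{j+1}|$, then
$$\hat z(n)\geq z(|s_j|)\geq f(|s_{j+1}|)\geq f(n).$$
Hence $f\leq^*\hat z$.
\end{proof}

For $y\in\omega^\omega$, let $c(y)\in2^\omega$ consist of $y(0)$ zeros, then a one, then $y(1)$ zeros, then a one, and so on. The map $c$ is a homeomorphism of $\omega^\omega$ onto the set of binary sequences with infinitely many ones. The next fact is well known.

\begin{fact}\label{fact:cube}
Let $F\colon[a]^\omega\to\omega^\omega$. If $F$ is Borel, or if all sets are Ramsey, then $F$ is continuous on $[b]^\omega$ for some infinite $b\subseteq a$.
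\end{fact}

\begin{proof}
Choose infinite sets $a=a_0\supseteq a_1\supseteq\cdots$, with $b_n=\min a_n<\min a_{n+1}$, such that for each $s\subseteq\{b_0,\dots,b_n\}$ the value $c(F(s\cup w))(n)$ is the same for all $w\in[a_{n+1}]^\omega$. Each step takes finitely many applications of the Galvin--Prikry theorem, or of the Ramsey property. Then $c\circ F$, and hence $F$, is continuous on the cube of $b=\{b_n:n\in\omega\}$.
\end{proof}

Finally, we use two standard facts about forcing (see \cite{Mathias, Zapletal}). We write $\dot z$ for the generic real of Laver or Mathias forcing.

\begin{fact}\label{fact:forcing}
\leavevmode
\begin{enumerate}
\item For Laver and Mathias forcing, if $\dot y$ is a name for an element of $\omega^\omega$, then there are densely many conditions that force $\dot y=F(\dot z)$ for some ground model continuous function $F$ on the branches of the condition.
\item Every infinite subset $z$ of a Mathias real over $V$ is a Mathias real over $V$. Its generic filter is $G_z=\{(s,a)\in V:z\in[s,a]\}$.
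\end{enumerate}
\end{fact}

\section{Uniformization}\label{sec:unif}

We use an unfolding argument, in which a witness is stored in the parities of a real. The map $(z,y)\mapsto2z+c(y)$ is a homeomorphism of $\omega^\omega\times\omega^\omega$ onto the $G_\delta$ set of all $x\in\omega^\omega$ with infinitely many odd entries. We denote its inverse by $x\mapsto(x^0,x^1)$, so that $x^0=\lfloor x/2\rfloor$.

\begin{definition}
For $R\subseteq\omega^\omega\times\omega^\omega$, let $A_R=\{2z+c(y):(z,y)\in R\}$.
\end{definition}

If $R$ belongs to a pointclass $\Gamma$, then so does $A_R$.

\begin{lemma}\label{lem:ARdom}
If $R$ is total, then $A_R$ is strongly dominating.
\end{lemma}

\begin{proof}
Given $f$, define $z$ by $z(0)=0$ and
$$z(k+1)=1+\max\{f(2z(k)),f(2z(k)+1)\}.$$
Take $y$ with $(z,y)\in R$ and let $x=2z+c(y)\in A_R$. For each $k$, $x(k)$ is $2z(k)$ or $2z(k)+1$, and so $f(x(k))<z(k+1)\leq x(k+1)$.
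\end{proof}

\begin{lemma}\label{lem:ARunif}
Suppose that $[S]\subseteq A_R$ for a Laver tree $S$. Then there are a Laver tree $T$ and a continuous $F\colon[T]\to\omega^\omega$ with $(z,F(z))\in R$ for all $z\in[T]$.
\end{lemma}

\begin{proof}
Thinning out $S$, we may assume that for each $s\in S$ all $m$ with $s^\frown m\in S$ have the same parity. If two nodes of $S$ first differ at $k$, then their entries at $k$ are distinct numbers of equal parity, so they remain distinct after halving and rounding down. Thus $s\mapsto\lfloor s/2\rfloor$ is an isomorphism of $S$ onto a Laver tree $T$. Its inverse induces a homeomorphism $\theta\colon[T]\to[S]$ with $\theta(z)^0=z$. Let $F(z)=\theta(z)^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
(1) implies (2), since closed sets are $u$-regular by Theorem~\ref{thm:analytic}. (2) implies (3) by Lemma~\ref{lem:basic}(1).

Assume (3) and let $B\in\Gamma$ be strongly dominating. The relation
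$$R=\{(z,y):y\in B\text{ and }z\lhd y\}$$
is in $\Gamma$, and it is total by Lemma~\ref{lem:basic}(1). By Lemma~\ref{lem:ARdom} and (3), there is a uniform tree $T$ with $[T]\subseteq A_R$. The set $B'=\{x^1:x\in[T]\}$ is an analytic subset of $B$. The set $\{x^0:x\in[T]\}$ is large by Lemma~\ref{lem:trees}(2), and $x^0\lhd x^1$ for all $x\in[T]$. So $B'$ is strongly dominating by Lemma~\ref{lem:basic}(2). By Theorem~\ref{thm:analytic}, it contains the branches of a Laver tree. This proves (4).

(4) implies (5) by Lemmas~\ref{lem:ARdom} and~\ref{lem:ARunif}.

Assume (5) and let $A\in\Gamma$ be dominating. The relation $\{(z,y):y\in A\text{ and }z\leq^*y\}$ is total, so it is uniformized by a continuous $F$ on the branches of a Laver tree $T$. As $[T]$ is dominating, the range of $F$ is a dominating analytic subset of $A$. By Theorem~\ref{thm:analytic}, it contains a closed dominating set. This proves (1).

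Next, $\LU(\Gamma)$ implies $\LU(\exists\Gamma)$. Indeed, if a total relation is of the form $\{(z,y):\exists w\,(z,y,w)\in Q\}$ with $Q\in\Gamma$, then we uniformize $Q$, regarding $(y,w)$ as a single real, and forget $w$.

Finally, assume (5) and let $A\in\Gamma$ be unbounded. Uniformize the total relation $\{(z,y):y\in A\text{ and }y\not\leq^*z\}$ by a continuous $F$ on the branches of a Laver tree $T$. For any $f$ there is $z\in[T]$ with $f\leq^*z$, and then $F(z)\not\leq^*f$. So the range of $F$ is an unbounded analytic subset of $A$, and Kechris' theorem applies to it.
\end{proof}

\section{Bounding continuous functions}\label{sec:bound}

\begin{definition}\label{def:chain}
Let $\alpha$ be a countable ordinal, $e\colon\omega\to\alpha$ and $z\in\omega^\omega$. A \emph{chain at $n$} is a finite, possibly empty, sequence $\langle i_0,\dots,i_{m-1}\rangle$ of natural numbers such that
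$$i_j\leq z(n+j)\text{ for all }j<m,\qquad\text{and}\qquad e(i_0)>e(i_1)>\dots>e(i_{m-1}).$$
The chains at $n$ form a finitely branching tree without an infinite branch. By K\"onig's lemma, there is a maximal length $m(n)$ of a chain at $n$. We define
$$g_{e,z}(n)=\max\{z(k):k\leq n+m(n)\}.$$
\end{definition}

This definition is absolute, so $g_{e,z}$ belongs to every inner model that contains $e$ and $z$. The point of the next proposition is that $F$ enters into the bound only through a single countable ordinal.

\begin{prop}\label{prop:bound}
Let $T$ be a Laver tree and let $F\colon[T]\to\omega^\omega$ be continuous. There is an ordinal $0<\alpha<\omega_1$ with the following property. For every surjection $e\colon\omega\to\alpha$ there is $h\colon T\to\omega$ such that, whenever $z\in[T]$ and $z(k)\geq h(z\restriction k)$ for almost all $k$,
$$F(z)\leq^*g_{e,z}.$$
\end{prop}

\begin{proof}
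For $n\in\omega$, let $S_n$ be the set of $s\in T$ such that $F(z)(n)$ takes at least two values as $z$ ranges over the branches of $T$ through $s$. For $s\in T\setminus S_n$, let $v_n(s)$ be the unique value that it takes. The set $S_n$ is closed under initial segments, and by continuity it has no infinite branch. So there is a rank function $\rho_n\colon S_n\to\omega_1$, with $\rho_n(t)<\rho_n(s)$ whenever $s\subsetneq t$ are in $S_n$. Let $\alpha$ be a non-zero countable ordinal above the values of all the $\rho_n$.

Now let $e\colon\omega\to\alpha$ be onto. For $s\in T$, let $h(s)$ be least such that for every $n\leq|s|$,
\begin{enumerate}
\item if $s\in S_n$, then $\rho_n(s)=e(i)$ for some $i\leq h(s)$,
\item if $s\notin S_n$, then $v_n(s)\leq h(s)$.
\end{enumerate}
These are finitely many requirements, so $h(s)$ exists.

Suppose that $z\in[T]$ and $z(k)\geq h(z\restriction k)$ for all $k\geq k_0$. Fix $n\geq k_0$, and let $m$ be least with $z\restriction(n+m)\notin S_n$. By (1), for each $j<m$ there is
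$$i_j\leq h(z\restriction(n+j))\leq z(n+j)\qquad\text{with}\qquad e(i_j)=\rho_n(z\restriction(n+j)).$$
These ranks strictly decrease with $j$. So $\langle i_0,\dots,i_{m-1}\rangle$ is a chain at $n$, and $m\leq m(n)$. By (2),
$$F(z)(n)=v_n(z\restriction(n+m))\leq h(z\restriction(n+m))\leq z(n+m)\leq g_{e,z}(n).\qedhere$$
\end{proof}

\begin{cor}\label{cor:bound}
Let $r$ be a real with $\omega_1^{L[r]}=\omega_1$. For every Laver tree $T$ and every continuous $F\colon[T]\to\omega^\omega$, there are $z\in[T]$ and $g\in\omega^\omega\cap L[r,z]$ with $F(z)\leq^*g$.
\end{cor}

\begin{proof}
Let $\alpha$ be as in Proposition~\ref{prop:bound}. Since $\alpha<\omega_1^{L[r]}$, there is a surjection $e\colon\omega\to\alpha$ in $L[r]$. Let $h$ be the corresponding function. Every node of $T$ from the stem on has infinitely many immediate successors, so there is $z\in[T]$ with $z(k)\geq h(z\restriction k)$ for almost all $k$. Take $g=g_{e,z}$.
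\end{proof}

Neither $T$ nor $F$ is assumed to lie in $L[r]$, or even in $L[r,z]$.

\section{Proof of the main result}\label{sec:main}

We start with a weak form of the known characterization at the level $\bS^1_2$, and include the proof.

\begin{lemma}\label{lem:notdom}
Suppose that all $\bS^1_2$ sets are $u$-regular. Then $\omega^\omega\cap L[s]$ is not dominating, for any real $s$.
\end{lemma}

\begin{proof}
Let $\langle g_\xi:\xi<\omega_1^{L[s]}\rangle$ list $\omega^\omega\cap L[s]$ in the canonical well-order of $L[s]$. Recursively, let $f_\xi\in L[s]$ be the least function such that $g_\xi\leq^*f_\xi$ and $f_\eta\leq^*f_\xi$ for all $\eta<\xi$. The canonical well-order is a good $\Sigma^1_2(s)$ well-order, so $S=\{f_\xi:\xi<\omega_1^{L[s]}\}$ is $\Sigma^1_2(s)$. Any two elements of $S$ are comparable under $\leq^*$. By Lemma~\ref{lem:trees}(1), $S$ does not contain the branches of a uniform tree. Thus $S$ is not dominating, and neither is $\omega^\omega\cap L[s]$.
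\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:equiv}, each of the three hypotheses implies $\LU(\bP^1_2)$ and that all $\bS^1_3$ sets are $u$-regular. In particular, Lemma~\ref{lem:notdom} applies. Suppose that $\omega_1^{L[r]}=\omega_1$ for some real $r$, and let
$$R=\{(z,y):\forall g\in\omega^\omega\,(g\in L[r,z]\rightarrow y\not\leq^*g)\}.$$
The relation ``$g\in L[r,z]$'' is $\Sigma^1_2$ in $(g,r,z)$, so $R$ is $\Pi^1_2(r)$. For each $z$, the set $\omega^\omega\cap L[r,z]$ is not dominating, which says precisely that $(z,y)\in R$ for some $y$. So $R$ is total.

By $\LU(\bP^1_2)$, there are a Laver tree $T$ and a continuous $F\colon[T]\to\omega^\omega$ such that $(z,F(z))\in R$ for every $z\in[T]$. This contradicts Corollary~\ref{cor:bound}. Hence $\omega_1^{L[r]}<\omega_1$ for all $r$.

By $\DC$, $\omega_1$ is regular, and so it is regular in $L$. If it were the successor in $L$ of a cardinal $\mu$, then any real $r$ coding a well-order of type $\mu$ would satisfy $\omega_1^{L[r]}=\omega_1$. So $\omega_1$ is a regular limit cardinal in $L$, and thus inaccessible there.
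\end{proof}

\begin{remark}
The proof gives a concrete counterexample. Suppose that $\omega_1^{L[r]}=\omega_1$ and that no $\omega^\omega\cap L[s]$ is dominating. Consider the set of all $2z+c(y)$ such that $y$ is not bounded by any function in $L[r,z]$. It is $\Pi^1_2(r)$ and strongly dominating, and it does not contain the branches of any Laver tree.
\end{remark}

\begin{cor}\label{cor:sep}
If $\ZFC$ is consistent, then so is each of the following theories, together with the failure of all three properties in Definition~\ref{def:reg} for some $\bP^1_2$ set:
\begin{enumerate}
\item $\ZFC+\MA+\neg\CH$.
\item $\ZF+\DC$ $+$ every set of reals has the Baire property.
\end{enumerate}
\end{cor}

\begin{proof}
Start with a model of $V=L$ without inaccessible cardinals. Then (1) holds in a forcing extension, and by \cite{Shelah}, (2) holds in an inner model of a forcing extension. In either model $\omega_1$ is not inaccessible in $L$. By Theorems~\ref{thm:main} and~\ref{thm:equiv}, there is a strongly dominating $\bP^1_2$ set that does not contain the branches of a uniform tree. This set is dominating, and by Theorem~\ref{thm:analytic} it has no closed dominating subset. So it has none of the three properties.
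\end{proof}

Laver measurability is preserved under complements, so under $\MA+\neg\CH$ it holds for all $\bP^1_2$ sets. The equivalence of Laver measurability and $\ell$-regularity for $\bS^1_2$ sets therefore does not extend to $\bP^1_2$.

We turn to the upper bound. It comes from the classical analysis of Solovay's model by Solovay \cite{Solovay} and Mathias \cite{Mathias} (see also \cite{ST}), and we give the argument in the form that we need.

\begin{prop}\label{prop:solovay}
Let $\kappa$ be inaccessible and let $G$ be $\Col(\omega,{<}\kappa)$-generic over $V$. In $V[G]$, every total $R\subseteq[\omega]^\omega\times\omega^\omega$ that is definable from reals and ordinals is uniformized by a continuous function on some cube.
\end{prop}

\begin{proof}
Recall that for every real $x\in V[G]$, the model $V[G]$ is a $\Col(\omega,{<}\kappa)$-extension of $V[x]$. So we may assume that the parameters of $R$ lie in $V$. By the homogeneity of the collapse, there is a formula $\psi$ with parameters in $V$ such that $(z,y)\in R$ if and only if $V[z,y]\models\psi(z,y)$.

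Let $\mathbb M$ be the Mathias forcing of $V$. Every condition of $\mathbb M$ belongs to a $V$-generic filter in $V[G]$. As $R$ is total, homogeneity shows that $\mathbb M\times\Col(\omega,{<}\kappa)$ forces that there is $y$ with $V[\dot z,y]\models\psi(\dot z,y)$. By the $\kappa$-chain condition, there are $\mathbb Q=\Col(\omega,{<}\mu)$, with $\mu<\kappa$, and an $\mathbb M\times\mathbb Q$-name $\dot y$ such that $\mathbb M\times\mathbb Q$ forces $V[\dot z,\dot y]\models\psi(\dot z,\dot y)$.

Work in $V[G]$, where $\mathbb M$ and $\mathbb Q$ are countable. Fix an enumeration of $\mathbb Q$ and an enumeration $\langle D_n:n\in\omega\rangle$ of the dense open subsets of $\mathbb M\times\mathbb Q$ that lie in $V$. Let $a$ be a Mathias real over $V$. By Fact~\ref{fact:forcing}(2), each $z\in[a]^\omega$ is a Mathias real over $V$, so the sets
$$E_n(z)=\{q\in\mathbb Q:\exists p\in G_z\ (p,q)\in D_n\}$$
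are dense in $\mathbb Q$. Let $q_0(z)$ be the trivial condition, and let $q_{n+1}(z)$ be the first element of $E_n(z)$ below $q_n(z)$. These conditions generate a filter $H_z$ such that $G_z\times H_z$ is generic over $V$. Let $F(z)$ be the interpretation of $\dot y$ by this filter. Then $F$ is Borel and $(z,F(z))\in R$ for all $z\in[a]^\omega$. By Fact~\ref{fact:cube}, $F$ is continuous on a smaller cube.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equicon}]
By Theorem~\ref{thm:main}, in any model of (2), (3) or (4), $L$ is a model of (1). Conversely, let $V[G]$ be as in Proposition~\ref{prop:solovay}. A cube is the set of branches of a Laver tree, so $V[G]$ satisfies Laver uniformization for projective relations. By Theorem~\ref{thm:equiv}, it satisfies (2) and (3).

The model $L(\mathbb R)^{V[G]}$ satisfies $\ZF+\DC$. Each of its elements is definable in $V[G]$ from reals and ordinals, and continuous functions on cubes are coded by reals. So it satisfies Laver uniformization for all relations, and hence (4).
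\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
Let $R\subseteq\omega^\omega\times\omega^\omega$ be total. By $\RU$, applied to its restriction to strictly increasing $z$, it is uniformized by a function on a cube. By Fact~\ref{fact:cube}, this function is continuous on a smaller cube. Thus Laver uniformization holds for all relations, and Theorems~\ref{thm:equiv} and~\ref{thm:main} apply. Conversely, $L(\mathbb R)^{V[G]}$ satisfies $\RU$ by Proposition~\ref{prop:solovay}, and all sets are Ramsey there by \cite{Mathias}.
\end{proof}

The lightface version of Theorem~\ref{thm:main} is false. This can be seen by taking $V=L$ in the next proposition, since Mathias forcing preserves $\omega_1$.

\begin{prop}\label{prop:lightface}
Let $m$ be a Mathias real over $V$. In $V[m]$, every set that is $\Sigma^1_3$ in a real from $V$ has all three properties in Definition~\ref{def:reg}.
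\end{prop}

\begin{proof}
Let $A=\{x:\exists w\,\varphi(x,w)\}$, where $\varphi$ is $\Pi^1_2$ with a parameter in $V$. Suppose that $A$ is dominating in $V[m]$, and take $x,w$ with $\varphi(x,w)$ and $m\leq^*x$. By Fact~\ref{fact:forcing}(1), there are $(s,a)\in G_m$ and continuous functions $F,F'$ on $[s,a]$, coded in $V$, such that
$$(s,a)\Vdash\varphi(F(\dot z),F'(\dot z))\wedge\dot z\leq^*F(\dot z).$$
In $V[m]$, let $Z=[s,m\setminus s]$. Every $z\in Z$ is a Mathias real over $V$ with $(s,a)\in G_z$. So $z\leq^*F(z)$, and $\varphi(F(z),F'(z))$ holds in $V[z]$, and hence in $V[m]$ by Shoenfield's theorem. As $Z$ is dominating, $F''Z$ is a dominating analytic subset of $A$.

If $A$ is strongly dominating, then the same argument with $\lhd$ in place of $\leq^*$ gives a strongly dominating analytic subset, by Lemma~\ref{lem:basic}. In both cases we conclude by Theorem~\ref{thm:analytic}.
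\end{proof}

\section{Laver absoluteness}\label{sec:abs}

We say that \emph{$\bS^1_k$ statements are absolute for Laver forcing} if every $\Sigma^1_k$ statement with real parameters from $V$ has the same truth value in $V$ and in each Laver extension of $V$. For a Laver tree $T$, let $\pi_T\colon\omega^\omega\to[T]$ be the homeomorphism induced by the natural isomorphism of $\omega^{<\omega}$ with the nodes of $T$ from the stem on. If $S$ is a Laver tree, then $\pi_T''[S]$ is the set of branches of a Laver subtree of $T$, which we denote by $T\circ S$.

The forward direction below is the argument that derives absoluteness from uniformization, as in \cite{MS}.

\begin{proof}[Proof of Theorem~\ref{thm:abs}]
By Theorem~\ref{thm:equiv}, all $\bS^1_{n+1}$ sets are $\ell$-regular exactly when $\LU(\bP^1_n)$ holds. We show by induction on $n\geq1$ that $\LU(\bP^1_n)$ is equivalent to the absoluteness of $\bS^1_{n+2}$ statements.

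Assume $\LU(\bP^1_n)$. Then $\bS^1_{n+1}$ statements are absolute, by the inductive hypothesis or, for $n=1$, by Shoenfield's theorem. So $\bS^1_{n+2}$ statements pass from $V$ to the extension. It remains to show the same for a statement $\forall x\exists y\,\varphi(x,y)$ that is true in $V$, where $\varphi$ is $\bP^1_n$.

Let $T$ be a condition and $\dot x$ a name for a real. Strengthening $T$, we may assume that $T\Vdash\dot x=E(\dot z)$ for a continuous function $E$ on $[T]$. Apply $\LU(\bP^1_n)$ to the total relation $\{(z,y):\varphi(E(\pi_T(z)),y)\}$. Composing with $\pi_T^{-1}$, we get a Laver tree $S$ and a continuous function $F$ on $[T\circ S]$ such that
$$\forall w\in[T\circ S]\ \varphi(E(w),F(w)).$$
This statement is $\bP^1_n$, so it remains true in the extension. Thus $T\circ S$ forces $\exists y\,\varphi(\dot x,y)$. As $T$ and $\dot x$ were arbitrary, $\forall x\exists y\,\varphi(x,y)$ is forced.

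Conversely, assume that $\bS^1_{n+2}$ statements are absolute. Then all $\bS^1_n$ sets are $\ell$-regular, by the inductive hypothesis or, for $n=1$, by Theorem~\ref{thm:analytic}. Let $\varphi$ be a $\bP^1_n$ formula that defines a total relation. It still does so in the extension. By Fact~\ref{fact:forcing}(1), there are a Laver tree $T$ and a continuous function $F$ on $[T]$ with $T\Vdash\varphi(\dot z,F(\dot z))$. Consider the $\bS^1_n$ set
$$B=\{z\in\omega^\omega:\neg\varphi(\pi_T(z),F(\pi_T(z)))\}.$$
Suppose that $[S]\subseteq B$ for a Laver tree $S$. Then the $\bP^1_{n+1}$ statement $\forall w\in[T\circ S]\ \neg\varphi(w,F(w))$ holds in $V$, and hence in the extension. So $T\circ S$ forces $\neg\varphi(\dot z,F(\dot z))$, which is impossible.

Since $B$ is $\ell$-regular, it follows that $B$ is not strongly dominating. By Lemma~\ref{lem:basic}(3), there is a Laver tree $S$ with $[S]\cap B=\emptyset$. Then $F$ uniformizes $\varphi$ on $[T\circ S]$.
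\end{proof}

Combining this with Theorems~\ref{thm:equiv} and~\ref{thm:equicon}, we obtain:

\begin{cor}
The absoluteness of $\bS^1_4$ statements for Laver forcing is equiconsistent with an inaccessible cardinal.
\end{cor}

\section{Open questions}

The conclusion of Theorem~\ref{thm:main} is equivalent to the perfect set property for $\bS^1_2$ sets. We do not know whether this connection continues at higher levels.

\begin{quest}
Assume $\ZF+\DC$ and that every subset of $\omega^\omega$ is $u$-regular. Does every set of reals have the perfect set property?
\end{quest}

By Proposition~\ref{prop:lightface}, no large cardinal is needed for lightface $\Sigma^1_3$ sets. Its proof depends on Shoenfield's theorem and does not reach further.

\begin{quest}
Is it consistent, relative to $\ZFC$ alone, that every ordinal definable subset of $\omega^\omega$ is $u$-regular?
\end{quest}

\end{document}
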